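\documentclass[10pt,letterpaper]{article}
\usepackage{opex3}
\usepackage{amsmath}

\begin{document}

\title{Polarization squeezing without thermal phase noise in Photonic Crystal Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scattering on thermal phonons makes the squeezed light from glass fibers highly impure. We derive the exact limit that this noise imposes on any chain of Kerr fibers and wave plates pumped by long pulses of one color. We then show that a polarization Sagnac interferometer pumped with two suitably balanced colors is not subject to this limit. For identical mode profiles one Stokes channel decouples from both Raman and Brillouin noise. In the lossless, dispersionless model it approaches minimum uncertainty at any squeezing level, temperature and pulse shape. For a single pass with imperfect pulses and modes we calculate $-12.0\,\mathrm{dB}$ of squeezing and $12.6\,\mathrm{dB}$ of anti-squeezing before detection losses. The purity is 0.93, against a one-color limit of 0.56. All results are analytical.
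\end{abstract}

\ocis{(270.0270) Quantum optics, (270.6570) Squeezed states, (190.5650) Raman effect, (060.5295) Photonic crystal fibers.}

\section{Introduction}

The Kerr effect in a glass fiber squeezes light without a resonator, but the same glass carries thermal vibrations which modulate its refractive index. Guided Acoustic Wave Brillouin Scattering (GAWBS) and Raman scattering therefore add phase noise while the squeezing builds up. Photonic Crystal Fibers (PCFs) lessen the first of these effects \cite{elser}. With a PCF in a polarization Sagnac interferometer, Milanovi\'c \emph{et al}.\ measured $-3.9\,\mathrm{dB}$ of squeezing and $16.2\,\mathrm{dB}$ of anti-squeezing \cite{milanovic}. In standard fibers Dong \emph{et al}.\ obtained polarization squeezing of $-6.8\,\mathrm{dB}$ with $29.6\,\mathrm{dB}$ of anti-squeezing \cite{dong}. Liu \emph{et al}.\ obtained $-7.5\,\mathrm{dB}$ with $22\,\mathrm{dB}$ by four-wave mixing \cite{liu}, which to our knowledge is the strongest squeezing measured from a fiber. Both groups identified Raman noise as a limitation. Simulations predict $-12.6\,\mathrm{dB}$ for the PCF of Ref.~\cite{milanovic} if loss and GAWBS are absent \cite{tacey}, and $-10$ to $-12\,\mathrm{dB}$ for optimized solitons with 5\% external loss \cite{andrianov}. These optimizations lower the influence of the Raman noise but do not remove it.

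GAWBS is slow and can be cancelled between two closely spaced pulses \cite{bergman93}. It can also be suppressed with a two-frequency pump and difference detection. This idea is due to Milburn \emph{et al}.\ \cite{milburn} and is the closest precursor of the present work; squeezing with two pumps was observed by Schumaker \emph{et al}.\ \cite{schumaker}. Raman noise is harder to avoid, since it is fast and is tied to the nonlinearity by the fluctuation-dissipation theorem \cite{boivin,drummond}. The resulting limits for a uniform fiber were derived by Shapiro and Boivin \cite{shapiro} and by Voss \emph{et al}.\ \cite{voss}. Photon pair sources escape it by using frequencies outside the phonon band \cite{smith}, an idea which we also borrow.

Polarization squeezing is observed in the two Stokes parameters orthogonal to the mean Stokes vector \cite{korolkova}. We denote by $\Sigma$ their covariance matrix in units of the shot noise, and by $V\le W$ its eigenvalues. As in Ref.~\cite{milanovic}, the purity is $\mathcal P=(VW)^{-1/2}\le1$. Phase noise is not the only cause of $\mathcal P<1$. The squeezing angle depends on the intensity, so a single wave plate setting cannot suit all parts of a pulse \cite{shirasaki,bergman94}.

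In this paper we show how to remove both causes. We find the conditions under which a two-color Stokes measurement is free of Raman noise as well as GAWBS. We determine the highest purity available with one color, in order to show that the new arrangement surpasses all long-pulse one-color chains and not just the existing ones. We also solve the pulse shape problem for any number of passes through the fiber. We have not found these three results in the literature. They are derived within the standard linearized fiber model. No experiment or simulation is reported, and the measured records quoted above still stand.

\section{Theoretical procedure}

We start from the interferometer of Ref.~\cite{milanovic}. A polarizing beam splitter (PBS) divides the pump equally between the two ends of a polarization maintaining PCF of length $L$, and both halves travel on the same fiber axis. We call the pump polarization `bright' and the orthogonal one `dark'. The dark mode enters in the vacuum state. The pump now contains two colors $\omega_1<\omega_2$ with photon fluxes $n_ju(t)$ in each direction, where $0\le u\le1$ is a common envelope. The colors need not be phase locked. One trip through such a loop is called a pass. Between passes we allow retarders, which shift the phase of the dark mode relative to the bright one by the same angle for both colors.

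Before detection a dichroic wave plate reverses the sign of the dark mode of color 2. The bright component of the stronger color is attenuated until both have the same flux $n_{\mathrm b}u(t)$, which leaves the dark mode untouched. The usual Stokes detector follows, consisting of a quarter-wave plate, a half-wave plate, a PBS and two photodiodes.

We use the quantum propagation equation of Refs.~\cite{boivin,drummond}. The index change is the intensity convolved with a response $R(t)$, plus a noise field. The transform of the response is normalized to $\tilde R(0)=1$. Keeping the terms that oscillate at $\omega_j$ gives
\begin{equation}
\partial_z a_j=i\Big[\sum_{k=1,2}g_{jk}\,R*(a_k^\dagger a_k)+r\,g_{12}\,a_l^\dagger a_l+\Gamma_j\Big]a_j,\qquad l\ne j.
\label{prop}
\end{equation}
Here $g_{jk}\propto\omega_j\omega_k\int I_jI_k\,\mathrm dA$, where $I_j$ is the normalized transverse intensity profile of color $j$. The overlap $\kappa=g_{12}/\sqrt{g_{11}g_{22}}$ is at most 1. The Raman noise terms $\Gamma_j$ are projections of one index fluctuation on $\omega_jI_j$. They are delta correlated in $z$ and have the symmetrized cross spectrum
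\begin{equation}
g_{jk}\,\mathrm{Im}\tilde R(\Omega)\,\coth(\hbar\Omega/2k_BT).
\label{fdt}
\end{equation}
The term containing $r=\tilde R(\omega_2-\omega_1)$ comes from the beat note between the colors. We require the gap between the two spectra to exceed the phonon band, which in silica ends near $40\,\mathrm{THz}$ \cite{stolen}. We take $\mathrm{Im}\tilde R=0$ beyond this band. The beat term then carries no noise, and $r$ is real and close to the electronic fraction of the nonlinearity, $r\approx0.82$ \cite{agrawal}.

Equation~(\ref{prop}) neglects fiber loss, dispersion within each pulse, the overlap of counter propagating pulses, the wavelength dependence of the material constants and light generated outside the two bands. It assumes equal group velocities, which a PCF provides for colors on opposite sides of its zero dispersion wavelength. We also linearize in the fluctuations, as is appropriate for bright pulses. Deviations are discussed in Sec.~\ref{real}.

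\subsection{Decoupling from the phonons}
\label{dec}

According to Eq.~(\ref{prop}) the mean field only acquires a phase $\Phi_j(z,t)$. We write $a_j=(\sqrt{n_ju}+\delta a_j)e^{i\Phi_j}$. The dark mode $d_j$ is the difference of the fluctuations $\delta a_j$ of the two directions, divided by $\sqrt2$. It obeys the same linear equation as $\delta a_j$, with the corresponding combination of noise terms. Its quadratures $x_j=d_j+d_j^\dagger$ and $p_j=i(d_j^\dagger-d_j)$ are white noises of unit spectral density at the input. They satisfy $\partial_zx_j=0$ and
\begin{equation}
\partial_zp_j=2\sqrt{n_ju}\,\Big[\sum_kg_{jk}\sqrt{n_k}\,R*(\sqrt u\,x_k)+r\,g_{12}\sqrt{n_lu}\,x_l+\Gamma_j\Big].
\label{lin}
\end{equation}
We choose the powers so that both colors have the same self-phase modulation,
\begin{equation}
2g_{11}n_1L=2g_{22}n_2L\equiv K_0 .
\label{balance}
\end{equation}
In terms of the usual nonlinear coefficients and peak powers, $K_0=2\gamma_jP_jL$. For the difference mode $x=(x_1-x_2)/\sqrt2$, $p=(p_1-p_2)/\sqrt2$, subtraction of the two equations (\ref{lin}) gives
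\begin{equation}
\partial_zp=\frac{K_0}{L}\sqrt u\,\Big[(1-\kappa)\,R*(\sqrt u\,x)-\kappa r\sqrt u\,x\Big]+\sqrt{2u}\,\big(\sqrt{n_1}\Gamma_1-\sqrt{n_2}\Gamma_2\big).
\label{diff}
\end{equation}
The sum mode has dropped out. By Eq.~(\ref{fdt}) the spectrum of the last term is $1-\kappa$ times that of the noise acting on a single color.

For identical profiles we have $\kappa=1$, and Eq.~(\ref{balance}) reads $\omega_1^2n_1=\omega_2^2n_2$. Any index fluctuation enters as $\Gamma_j=\omega_j\Gamma$, so the last term vanishes identically. This holds for Raman noise and GAWBS alike, whatever their spectra and correlations. The delayed response disappears as well. What remains is the noiseless shear
\begin{equation}
x\to x,\qquad p\to p-Ku(t)\,x,\qquad K=rK_0 .
\label{shear}
\end{equation}
The squeezing is thus produced entirely by the beat note, which is too fast for the phonons to follow. Retarders rotate $(x,p)$ without mixing in the sum mode, so the decoupling persists over any number of passes.

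The detector described above measures exactly this mode. To first order in the fluctuations the Stokes parameter at angle $\theta$ in the dark plane is
\begin{equation}
S_\theta=\sqrt{2n_{\mathrm b}}\int\mathrm dt\,\sqrt u\,(x\cos\theta+p\sin\theta),
\end{equation}
and its shot noise is $2n_{\mathrm b}\int u\,\mathrm dt$. Let $M(u)$ be the $2\times2$ matrix by which the passes and retarders transform $(x,p)$ at a time when the envelope equals $u$. Different times are independent, hence
\begin{equation}
\Sigma=\langle MM^{\mathsf T}\rangle,\qquad\mathrm{where}\quad\langle F\rangle\equiv\frac{\int uF\,\mathrm dt}{\int u\,\mathrm dt}.
\label{avg}
\end{equation}
For a rectangular pulse and one pass this gives
\begin{equation}
V=\Big(\sqrt{1+K^2/4}-K/2\Big)^2,\qquad W=1/V,\qquad\mathcal P=1,
\label{pure}
\end{equation}
for every $K$ and every temperature. No source can have less anti-squeezing at the same squeezing.

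\subsection{Purity limit for a single color}
\label{one}

We now set $n_2=0$ and consider pulses which are long compared with the Raman response time and with $\hbar/k_BT$. In this regime the convolution in Eq.~(\ref{lin}) is instantaneous and $\mathrm{Im}\tilde R\simeq T_R\Omega$, so the noise (\ref{fdt}) is white. A pass then acts on the covariance matrix of each time slice as
\begin{equation}
\Sigma\to M\Sigma M^{\mathsf T}+\epsilon K\,\mathbf q\mathbf q^{\mathsf T},\qquad M=1+K\,\mathbf q\mathbf e^{\mathsf T},\qquad\epsilon=\frac{4k_BT\,T_R}{\hbar}.
\label{map}
\end{equation}
Here $K=K_0u$, and the orthonormal vectors $\mathbf e$ and $\mathbf q$ point along the amplitude and phase quadratures. Retarders allow this pair to be rotated freely from pass to pass. The customary value $T_R=3\,\mathrm{fs}$ \cite{agrawal} gives $\epsilon=0.47$ at $300\,\mathrm K$. Note that $\epsilon$ depends neither on the pulse duration nor on the core size. For one pass of a rectangular pulse, $VW=1+\epsilon K$ and $V+W=2+\epsilon K+K^2$. At strong squeezing the purity therefore falls as $\sqrt V/\epsilon$.

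Rotations between nonlinear stages are known to speed up squeezing \cite{liuyou,opatrny}, and they can also improve the purity. To find out by how much, we define $\rho_0$ by $2\sinh\rho_0=\epsilon$ and, for $\rho\ge0$,
\begin{equation}
h(\rho)=\begin{cases}2\cosh\rho,&\rho\le\rho_0,\\ 2\cosh\rho_0+\epsilon(\rho-\rho_0),&\rho\ge\rho_0.\end{cases}
\end{equation}
We claim that every chain of passes (\ref{map}), retarders and losses obeys, for any pulse shape,
\begin{equation}
Ve^{\rho}+We^{-\rho}\ge h(\rho)\qquad\mathrm{for\ all}\ \rho\ge0 .
\label{bound}
\end{equation}

To prove this, let $Q$ be a symmetric matrix with eigenvalues $e^{\pm\rho}$ and eigenvectors $\mathbf v_\pm$. The left side of Eq.~(\ref{bound}) is the minimum of $\mathrm{tr}(Q\Sigma)$ over the orientations of $Q$. We must therefore show that
\begin{equation}
\mathrm{tr}(Q\Sigma)\ge h(\rho)\qquad\mathrm{for\ every\ such}\ Q .
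\label{dual}
\end{equation}
The vacuum $\Sigma=1$ has this property, since $2\cosh\rho\ge h(\rho)$. The property is linear in $\Sigma$. It is thus preserved by loss, which mixes $\Sigma$ with the vacuum, and by the average over the pulse. Rotations and the addition of independent noise, such as GAWBS, also preserve it.

It remains to treat a pass. For $0\le k\le K$ let $Q(k)=(1+k\mathbf q\mathbf e^{\mathsf T})^{\mathsf T}Q\,(1+k\mathbf q\mathbf e^{\mathsf T})$. This matrix is positive with unit determinant, so its eigenvalues are $e^{\pm\rho(k)}$. Since $\mathbf e\cdot\mathbf q=0$, the quantity $\mathbf q^{\mathsf T}Q(k)\mathbf q$ does not depend on $k$, and Eq.~(\ref{map}) gives
\begin{equation}
\mathrm{tr}(Q\Sigma_{\mathrm{out}})=\mathrm{tr}\big(Q(K)\Sigma_{\mathrm{in}}\big)+\epsilon\int_0^K\mathbf q^{\mathsf T}Q(k)\,\mathbf q\;\mathrm dk .
\label{back}
\end{equation}
We have $\mathrm dQ/\mathrm dk=\mathbf e\mathbf q^{\mathsf T}Q+Q\mathbf q\mathbf e^{\mathsf T}$. First order perturbation theory then gives $\mathrm d\rho/\mathrm dk=2(\mathbf e\cdot\mathbf v_+)(\mathbf q\cdot\mathbf v_+)$, except at the one point, if any, where $\rho(k)=0$. With $q_\pm=\mathbf q\cdot\mathbf v_\pm$ and $|\mathbf e\cdot\mathbf v_+|=|q_-|$ it follows that
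\begin{equation}
|\mathrm d\rho/\mathrm dk|=2|q_+q_-|\le q_+^2e^{\rho}+q_-^2e^{-\rho}=\mathbf q^{\mathsf T}Q(k)\,\mathbf q .
\label{amgm}
\end{equation}
If $\Sigma_{\mathrm{in}}$ satisfies Eq.~(\ref{dual}), the right side of Eq.~(\ref{back}) is therefore at least $h(\rho(K))+\epsilon|\rho(K)-\rho(0)|$. This is at least $h(\rho(0))$, because the slope of $h$ never exceeds $\epsilon$. The claim follows by induction over the chain.

The envelope of the straight lines (\ref{bound}) is
\begin{equation}
V_*=\tfrac12\big[h(\rho)+\epsilon\big]e^{-\rho},\qquad W_*=\tfrac12\big[h(\rho)-\epsilon\big]e^{\rho},\qquad\rho\ge\rho_0 .
\label{front}
\end{equation}
As $\rho$ grows, $V_*$ decreases monotonically from 1 to 0. If $V=V_*$, then Eq.~(\ref{bound}) at the same $\rho$ gives $W\ge W_*$. Hence
\begin{equation}
\mathcal P\le\frac{2}{\sqrt{h(\rho)^2-\epsilon^2}},
\label{plim}
\end{equation}
and the right side behaves as $2/[\epsilon\ln(1/V)]$ for $V\to0$.

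This limit cannot be improved. We take rectangular pulses, fix $Q$ with $\rho>\rho_0$, and design the passes from the last to the first. In each we orient $\mathbf q$ so that $|q_+|=e^{-\rho}|q_-|$ for the current $Q$, with the sign that lowers $\rho$. Equation~(\ref{amgm}) is then an equality at the start of the step, and $\mathrm d\rho/\mathrm dk=-1/\cosh\rho$. A total shear $\sinh\rho-\sinh\rho_0$, divided into $m$ equal passes, brings the parameter to $\rho_0+O(1/m)$. Summing Eq.~(\ref{back}) over the passes gives $\mathrm{tr}(Q\Sigma)=h(\rho)+O(1/m)$. Any limit of $(V,W)$ for $m\to\infty$ thus satisfies Eq.~(\ref{bound}) everywhere and with equality at $\rho$. The derivatives of the two sides must agree there, which yields Eq.~(\ref{front}).

Wave plates alone therefore turn the power law loss of purity into a logarithmic one, but they cannot stop it. The bound does not cover solitons, mixing with far detuned sidebands, or networks with auxiliary modes. In particular, feed-forward can purify a state if part of its squeezing is given up \cite{gloeckl}.

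\subsection{Pulses of arbitrary shape}
\label{shape}

We return to two colors with $\kappa=1$ and consider envelopes that take a continuum of values. With the retarders absorbed into the orientations, $m$ passes give $M=M_m\cdots M_1$ with $M_j=1+K_ju\,\mathbf q_j\mathbf e_j^{\mathsf T}$. The common minus sign in Eq.~(\ref{shear}) has been removed by the reflection $p\to-p$, so that $K_j\ge0$.

Let $\pi_k(u)$ be the polynomials of degree $k$ which are orthonormal under the average $\langle\cdot\rangle$. The best squeezing with $m$ passes is
\begin{equation}
\inf V=V_m\equiv\Big[\sum_{k=0}^m\pi_k(0)^2\Big]^{-1},
\label{chris}
\end{equation}
which is the Christoffel function \cite{szego} of the intensity distribution at zero intensity.

To see this, let the unit vector $\mathbf w$ be the measured direction. By Eq.~(\ref{avg}) its variance is $\langle|M^{\mathsf T}\mathbf w|^2\rangle\ge\langle A^2\rangle$, where $A(u)=\mathbf w\cdot M^{\mathsf T}\mathbf w$. This is a polynomial of degree at most $m$ with $A(0)=1$. Expanding it in the $\pi_k$ and using the Cauchy-Schwarz inequality gives $\langle A^2\rangle\ge V_m$, with equality for $A_*=V_m\sum_k\pi_k(0)\pi_k(u)$.

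For the converse, note that $\langle A_*B\rangle=V_mB(0)$ for all polynomials $B$ of degree at most $m$. Hence $\langle uA_*B\rangle=0$ if the degree of $B$ is below $m$. It follows that $A_*$ changes sign $m$ times in $(0,1)$, since otherwise we could choose $B$ with the same sign changes and the average would not vanish. Thus $A_*=\prod_j(1-u/u_j)$ with $u_j>0$. We now place $\mathbf e_j$ at a small angle $\delta_j$ from $\mathbf w$, such that $\mathbf q_j\cdot\mathbf w=-\sin\delta_j$, and take $K_j=1/(u_j\sin\delta_j)$. Then
\begin{equation}
M_j^{\mathsf T}\mathbf w=\mathbf w-(u/u_j)\,\mathbf e_j=(1-u/u_j)\,\mathbf w+O(\delta_j).
\end{equation}
Letting first $\delta_m$, then $\delta_{m-1}$, and so on tend to zero gives $M^{\mathsf T}\mathbf w\to A_*\mathbf w$ uniformly in $u$. This proves Eq.~(\ref{chris}).

For $u=\mathrm{sech}^2t$ we put $\xi=\tanh t$, so that $u=1-\xi^2$ and $u\,\mathrm dt=\mathrm d\xi$. The $\pi_k$ are then $\sqrt{4k+1}$ times the Legendre polynomials of degree $2k$ in $\xi$, which equal 1 at $\xi=1$. Therefore
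\begin{equation}
V_m=\frac1{(m+1)(2m+1)} .
\end{equation}
One pass saturates at $-7.8\,\mathrm{dB}$, which is the kind of limit known from Ref.~\cite{shirasaki}. Two passes allow $-11.8\,\mathrm{dB}$ and three allow $-14.5\,\mathrm{dB}$.

This optimum requires large shears and disregards the anti-squeezing. With more passes the purity can be restored as well: for every pulse shape and every $\rho>0$ there are finite chains for which $\Sigma$ is arbitrarily close to $\mathrm{diag}(e^{-\rho},e^{\rho})$. The construction uses the adiabatic invariance of a harmonic oscillator. We take $N$ pairs of passes, labelled by $s=1/N,2/N,\dots,1$. The first pass of each pair has $\mathbf e=(1,0)$, $\mathbf q=(0,1)$ and shear $\Lambda e^{\rho s}/N$. The second has $\mathbf e=(0,1)$, $\mathbf q=(-1,0)$ and shear $\Lambda e^{-\rho s}/N$. For $N\to\infty$ their product converges, uniformly in $u$, to the flow
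\begin{equation}
\mathrm dx/\mathrm ds=-\Lambda u\,e^{-\rho s}p,\qquad\mathrm dp/\mathrm ds=\Lambda u\,e^{\rho s}x,\qquad0\le s\le1 .
\end{equation}
Only the matrix of this flow is needed, so $x$ and $p$ may be treated as numbers. The variable $Y=e^{-i\Lambda us}(e^{\rho s/2}x+ie^{-\rho s/2}p)$ obeys
\begin{equation}
\mathrm dY/\mathrm ds=\tfrac12\rho\,e^{-2i\Lambda us}\,Y^* .
\end{equation}
Hence $|Y(s)|\le e^{\rho/2}|Y(0)|$, and one integration by parts gives
\begin{equation}
|Y(1)-Y(0)|\le\frac{\rho(4+\rho)e^{\rho/2}}{8\Lambda u}\,|Y(0)| .
\end{equation}
Thus $M(u)$ equals $\mathrm{diag}(e^{-\rho/2},e^{\rho/2})$ times a rotation, up to $O(1/\Lambda u)$, and its norm never exceeds $e^{\rho}$. The rotation cancels in $MM^{\mathsf T}$. Since $u=0$ has no weight in Eq.~(\ref{avg}), dominated convergence gives $\Sigma\to\mathrm{diag}(e^{-\rho},e^{\rho})$ for $\Lambda\to\infty$, as claimed. With one color, Eq.~(\ref{plim}) forbids this. The construction assumes lossless passes, so in practice flat-topped pulses and few passes are preferable.

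\subsection{Imperfections and comparison with measured squeezing}
\label{real}

We now treat one pass in the long-pulse regime with three imperfections. The overlap is $\kappa<1$. The two sides of Eq.~(\ref{balance}) are $K_0(1\pm\sigma)$. Finally, the colors walk off, so that their relative delay runs uniformly from $-\tau/2$ to $\tau/2$ along the fiber. Let $\kappa'=\kappa\sqrt{1-\sigma^2}$, and let $\bar u(t)$ be the average of $u$ over $[t-\tau/2,t+\tau/2]$.

Each $x_j$ is still conserved in its own retarded time, so Eq.~(\ref{lin}) can be integrated directly. The cross terms sample the other pulse over the range of delays, which replaces $u$ by $\bar u$. The change of $\int\sqrt u\,(p_1-p_2)\,\mathrm dt$, apart from the noise, is
\begin{equation}
\int\mathrm dt\,\sqrt u\,\big[\chi\,(x_1-x_2)+\sigma K_0u\,(x_1+x_2)\big],\qquad\chi(t)=K_0\big[u-(1+r)\kappa'\bar u\big].
\end{equation}
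By Eq.~(\ref{fdt}), the Raman noise of the two colors adds $\epsilon K_0\langle u\rangle$ to the normalized phase variance, and their correlation subtracts $\epsilon K_0\kappa'\langle\bar u\rangle$. Therefore
\begin{equation}
\Sigma=\begin{pmatrix}1&\langle\chi\rangle\\ \langle\chi\rangle&1+\langle\chi^2\rangle+\nu\end{pmatrix},\qquad
\nu=\sigma^2K_0^2\langle u^2\rangle+\epsilon K_0\langle u-\kappa'\bar u\rangle+\nu_{\mathrm G},
\label{tol}
\end{equation}
where $\nu_{\mathrm G}$ is any residual GAWBS. An acoustic mode which couples to $p_1$ and $p_2$ with amplitudes $c_1$ and $c_2$ contributes in proportion to $(c_1-c_2)^2$. Acoustic waves that are uniform over the core have $c_j\propto\omega_j\sqrt{n_j}$, and they can be cancelled by the choice of $\sigma$. For Gaussian modes whose radii differ by 3\% this requires $|\sigma|\approx0.03$ and gives $\kappa'\approx0.999$.

As an example we assume these values and take the fiber of Ref.~\cite{milanovic}, for which $\gamma=91.4\,(\mathrm{W\,km})^{-1}$ and $|\beta_2|=12.2\,\mathrm{ps^2/km}$ at $810\,\mathrm{nm}$ \cite{tacey}. For cubic dispersion around the zero at $750\,\mathrm{nm}$, the color with the same group velocity lies near $700\,\mathrm{nm}$, about $59\,\mathrm{THz}$ away. We choose $K_0=5$, which corresponds to $137\,\mathrm W$ at $810\,\mathrm{nm}$ in each direction for $L=0.2\,\mathrm m$. The pulses are trapezoids of $10\,\mathrm{ps}$ full width at half maximum with $0.5\,\mathrm{ps}$ edges, so that $\langle u\rangle=59/60$ and $\langle u^2\rangle=39/40$.

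With $r=0.82$, $\epsilon=0.47$ and $\tau=\nu_{\mathrm G}=0$ we have $\chi=-4.091\,u$ and $\nu=0.024$. Then $\det\Sigma=1.159$ and $\mathrm{tr}\,\Sigma=18.34$, which gives $V=0.0634$ and $W=18.28$. Table~\ref{tab1} compares this result with the one-color values at equal squeezing. If $T_R$ were only half as large as assumed, the one-color limit would rise to 0.74, still well below 0.93.

\begin{table}[htbp]
\centering
\caption{Squeezing, anti-squeezing and purity at the fiber output. The last three rows are calculated for $\epsilon=0.47$ without GAWBS.}
\label{tab1}
\begin{tabular}{lccc}
\hline
 & $V$ (dB) & $W$ (dB) & $\mathcal P$\\
\hline
Ref.~\cite{milanovic}, corrected for losses & $-8.7$ & 18.5 & 0.32\\
One color, one pass, rectangular pulse & $-12.0$ & 19.0 & 0.45\\
One color, best possible chain, Eq.~(\ref{front}) & $-12.0$ & 16.9 & 0.56\\
Two colors, one pass, Eq.~(\ref{tol}) & $-12.0$ & 12.6 & 0.93\\
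\hline
\end{tabular}
\end{table}

The result is tolerant of the two remaining parameters. A walk-off of $\tau=0.05\,\mathrm{ps}$ corresponds to a wavelength error of about $7\,\mathrm{nm}$. It changes $\bar u$ by at most 0.0125, and only within intervals of total length $0.2\,\mathrm{ps}$, so $\chi$ changes by less than 0.02 in the root mean square. The value of $\nu_{\mathrm G}$ depends on the acoustic modes of the microstructure and would have to be measured. Even for $\nu_{\mathrm G}=1$, Eq.~(\ref{tol}) gives $-9.5\,\mathrm{dB}$ and $\mathcal P=0.68$, above the one-color limit of 0.62 at that squeezing.

A detection efficiency $\eta$ replaces $\Sigma$ by $\eta\Sigma+1-\eta$. In Table~\ref{tab2} we apply the efficiency of each earlier experiment to our example. For Ref.~\cite{milanovic} we use the value that relates its measured and corrected squeezing, and for Ref.~\cite{liu} the losses after the fiber. The calculated squeezing is stronger in all three cases, and the anti-squeezing is lower by 5 to $17\,\mathrm{dB}$. Our method does not cure imperfect spatial visibility, and the losses of the dichroic optics must be counted in $\eta$.

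\begin{table}[htbp]
\centering
\caption{Published measurements and the two-color example calculated for the same detection efficiency.}
\label{tab2}
\begin{tabular}{lc|ccc|ccc}
\hline
 & & \multicolumn{3}{c|}{measured} & \multicolumn{3}{c}{calculated}\\
 & $\eta$ & $V$ (dB) & $W$ (dB) & $\mathcal P$ & $V$ (dB) & $W$ (dB) & $\mathcal P$\\
\hline
Ref.~\cite{milanovic} & 0.69 & $-3.9$ & 16.2 & 0.24 & $-4.5$ & 11.1 & 0.47\\
Ref.~\cite{dong} & 0.87 & $-6.8$ & 29.6 & 0.07 & $-7.3$ & 12.0 & 0.58\\
Ref.~\cite{liu} & 0.91 & $-7.5$ & 22 & 0.19 & $-8.3$ & 12.2 & 0.64\\
\hline
\end{tabular}
\end{table}

For the effects left out of Eq.~(\ref{prop}) we have only estimates, not bounds. The nonlinear phase of $7\,\mathrm{rad}$ shifts the frequency on the pulse edges by about $2\,\mathrm{THz}$. This keeps the gap open, and through dispersion it displaces the edges by at most about $0.03\,\mathrm{ps}$. Two pumps with equal group velocities also drive broadband parametric fluorescence. With roughly $\sinh^2(rK_0)\approx10^3$ photons per mode over $100\,\mathrm{THz}$, it carries about $2\times10^{-4}$ of the pump flux and has to be filtered out. It grows exponentially with the shear, so at this peak power a much larger shear should be divided among several passes with filters in between.

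\section{Conclusion}

We have shown that thermal phonons need not limit polarization squeezing in a PCF. With long pulses of one color, the purity of any chain of fibers and wave plates is bounded by Eq.~(\ref{plim}), and this bound is sharp. With two balanced colors separated by more than the phonon band and sharing one mode profile, the measured Stokes parameters decouple from Raman noise and GAWBS. In the ideal model they reach minimum uncertainty in one pass for rectangular pulses, and approach it with repeated passes for any other shape. For a single imperfect pass we calculated $-12.0\,\mathrm{dB}$ of squeezing with a purity of 0.93 at the fiber output, compared with $-8.7\,\mathrm{dB}$ and 0.32 inferred in Ref.~\cite{milanovic}. These predictions await an experimental test, which should first determine the mode overlap and the residual GAWBS of the two colors.

\end{document}
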